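# Evolving dynamical networks with optimal capacity for sequences of cluster states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many sequences of metastable cluster states an evolving dynamical network can generate robustly, and how long they can be. For every $N\ge3$ we construct an inhibitory network of $N$ map-based neurons with binary links and a local rewiring rule in which all $N2^{N(N-1)}$ possible stimuli evoke different sequences. Unless the initial topology is empty, the sequence has period $N(2^{N(N-1)}-1)$. We prove that it is unaffected by the initial states of the nodes, by small detuning, and by bounded noise of an amplitude independent of $N$. The number of sequences is the largest possible, and the logarithm of the period is asymptotically the largest possible. A static network of the same nodes cannot exceed a period of $2^{O(N\log N)}$.

## I. Introduction

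In many natural networks the activity of the nodes reshapes the connections through which they interact. Such systems are described as evolving dynamical networks [1]. Their state is held both in the $N$ nodes and in the $N(N-1)$ possible links, so one may expect their behavior to be much richer than that of static networks.

A natural test is the generation of sequences of metastable states, a form of activity common in neural systems [2]. A useful sequence must identify the stimulus that evoked it (selectivity) and must survive noise and detuning (structural stability). In static systems these requirements are often met by heteroclinic connections, for example between cluster states of phase oscillators [3]. Von der Gracht and Lohse recently constructed vector fields that switch along prescribed graphs at two hierarchical levels [4].

Maslennikov and Nekorkin obtained two-level switching from activity-dependent rewiring [5]. In their model a cluster state is a cyclic succession of synchronously bursting groups, and a stimulus consists of an initial topology and a labeled node. They counted 150 sequences for five nodes and demonstrated stability numerically. A later study with Shchapin found that the stimulus-driven sequences end in cycles of six states, and left open how the rewiring could arise from local interactions [6]. In these models the topology is determined by the current cluster state. Since there are at most $N^N$ cluster states, the number and the periods of the sequences are at most $2^{O(N\log N)}$ for any size.

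Rigorous results on long sequences mostly concern static networks. A Hopfield network can have an orbit of length $2^N$ [7], and periods of order $2^N$ arise from feedback registers embedded in Boolean networks [8]. Kumar et al. constructed $\exp\Omega(N/\log^2N)$ noise-tolerant cycles of period $\exp\Omega(\sqrt N/\log N)$ in asymmetric Hopfield networks [9]. In distributed computing, agents that read and write the states of their edges directly are known to command a memory of order $N^2$ [10]. We borrow this idea, but our nodes sense the links only through noisy bursting dynamics.

In the present work we determine the optimal capacity for the stimuli of Ref. [5]. We keep the neuron map of that paper and change its synapses and its rewiring rule. Every stimulus then evokes its own sequence, and the period can reach $N(2^{N(N-1)}-1)$. Another choice of link types gives $2^{N(N-1)/2}-1$ disjoint cycles, each with period greater than $2^{N(N-1)/2}$. Stability is proved for all times. A converse bound shows that these periods are nearly optimal and are impossible without rewiring.

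## II. Dynamics of nodes

Each node is described by the map of Ref. [11]:

$$
\begin{aligned}
x_{i,n+1}&=x_{i,n}+F(x_{i,n})-\beta H(x_{i,n}-d_i)-y_{i,n}-g\,u_{i,n}(x_{i,n}-\nu)+\xi_{i,n},\\
y_{i,n+1}&=y_{i,n}+\varepsilon(x_{i,n}-J_{i,n}).
\end{aligned}\tag{1}
$$

Here $F(x)=x(x-a)(1-x)$, $H$ is the Heaviside function with $H(0)=1$, and $u_{i,n}\in\{0,1\}$ indicates whether the node is inhibited. As in Ref. [5], we take $a=0.1$, $\beta=0.3$, $\varepsilon=10^{-3}$, $g=0.15$, $\nu=-0.5$, and the firing threshold $\theta=0.2$. Noise and detuning are arbitrary subject to

$$
|\xi_{i,n}|\le10^{-4},\qquad |J_{i,n}|\le10^{-3},\qquad 0.44\le d_i\le0.46. \tag{2}
$$

No statistical assumptions are made. The orbits will be bounded, so small detuning of $a,\beta,g,\nu$ can be absorbed into $\xi$, and that of $\varepsilon$ into $J$.

The bursts of this map can be chaotic, and we do not follow them in detail. We need only boundedness, return to rest, and post-inhibitory rebound. Drop the node index, put $w=y+0.05x$ and $T=10^5$, and define

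$$
B_0=[-0.3,0.7]\times[-0.1,0.1],\qquad B=[-0.3,0.7]\times[-0.12,0.12],
$$

$$
Q_u=\{x\le0.02,\ \ w\ge-0.0004-0.078u\},\qquad u=0,1.
$$

A node in $Q_0$ is said to be *at rest*.

**Lemma 1.** *Let a node start in $B_0$, and let (2) hold.*

*(a) The node stays in $B$ for every input sequence $u_n$.*

*(b) After any $T$ consecutive steps with $u=0$ the node is at rest. A node at rest remains so while $u=0$.*

*(c) Suppose that a node at rest is inhibited for at least $T$ consecutive steps and is released at the moment $n_1$. Then $x\le0.02$ throughout the inhibition, and $x$ first reaches $\theta$ at a moment in $(n_1,n_1+25]$. With no further inhibition, $x$ then stays above $\theta$ for at least 30 steps and reaches the spiking level $d$.*

*Proof.* A prime denotes the next step. We have $x'=h_u(x)-0.3H(x-d)-y+\xi$, where

$$
h_0(x)=0.9x+1.1x^2-x^3,\qquad h_1(x)=h_0(x)-0.15(x+0.5).
$$

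We use the following elementary bounds on $[-0.3,0.7]$:

- $h_1\le h_0$, and both functions increase for $x\ge0$.
- $-0.179\le h_u(x)\le h_u(0)$ for $x\le0$.
- $h_0(0.46)<0.55$, $h_0(0.44)>0.52$, and $h_1(0.44)>0.38$.
- $F\ge x^2-0.1x$ for $x\le0.1$, and $0\le F\le0.15$ for $x\ge0.1$.
- $F\le0.2x$ for $0\le x\le0.46$.

(a) Let $(x,y)\in B$. Then $x'\ge-0.179-0.1201>-0.3$. Also $x'<0.55+0.1201$ if $x<d$, and $x'<x$ if $x\ge d$. Thus $x'\in[-0.3,0.7]$, and $y$ changes by at most $7.01\cdot10^{-4}$ per step. It remains to bound the excursions of $y$ beyond $\pm0.1$.

While $y>0.1$, we always have $x'\le0.46$. Moreover, $x'\le1.2x-0.0999$ for $0\le x\le0.46$, and $x'\le-0.0999$ for $x\le0$. After at most 16 steps, therefore, $x\le-0.0999$, and $y$ decreases for the rest of the excursion. Hence $y\le0.1+17\cdot7.01\cdot10^{-4}<0.12$.

While $y<-0.1$, we have $x'\ge\min(x,0)+0.024$. After at most 14 steps $x\ge0.024$, and $y$ increases for the rest of the excursion. Hence $y>-0.12$.

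(b) For $x\le0.02$, Eq. (1) gives

$$
\begin{aligned}
w'&=0.95w+0.05\,[F(x)+0.07x-0.15u(x+0.5)+\xi-0.02J],\\
x'&=h_u(x)+0.05x-w+\xi .
\end{aligned}\tag{3}
$$

Since $F\ge x^2-0.1x$, the bracket is at least $-0.000345$ for $u=0$ and at least $-0.07832$ for $u=1$. The lower bound on $w$ in $Q_u$ is therefore preserved. In $Q_u$ we also have

$$
x'\le h_u(0.02)+0.001+0.0004+0.078u+0.0001=0.019932 .
$$

Thus $Q_u$ is invariant under the input $u$.

Now let $u=0$. If $x\le0.005$ for 160 steps, then (3) gives $w\ge-0.000345-0.135\cdot0.95^{160}>-0.0004$, and the node is at rest. Otherwise $x$ exceeds $0.005$ within this time. It can remain there for at most $60000$ steps, since $y$ then grows by more than $4\cdot10^{-6}$ per step. At the downward crossing $x>0.005\ge x'$ we have

$$
y'\ge y\ge h_0(0.005)-x'-10^{-4}\ge0.0044-x'.
$$

Hence $w'\ge0.0044-0.95x'\ge-0.00035$, and the node is at rest. In either case fewer than $T$ steps have passed.

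(c) Since $Q_0\subset Q_1$, we have $x\le0.02$ up to the moment $n_1$. During this time $y$ grows by at most $2.1\cdot10^{-5}$ per step. Whenever $y\ge-0.03$, we have $x'\le h_1(0.02)+0.0301<-0.029$, so $y$ falls by at least $2.8\cdot10^{-5}$ on the following step. Consequently $y$ drops below $-0.03$ within 6000 steps and afterwards stays below $-0.029$ up to $n_1$.

After the release, $y$ grows by at most $2.01\cdot10^{-4}$ per step while $x<\theta$, so $y\le-0.023$ for up to 25 steps. Since $F\ge-0.0025$, we get $x'\ge x+0.02$, and $x$ reaches $\theta$ within 25 steps.

For the next 30 steps $y\le0$. During them $x\ge\theta$ implies $x'\ge h_0(0.2)-10^{-4}>\theta$, and $\theta\le x<d$ implies $x'\ge x+0.0159$. This proves the last claim. ∎

## III. Cluster states

Let $G_{ik}=1$ if node $k$ sends a link to node $i$, and $G_{ik}=0$ otherwise, with $G_{ii}=0$. One node $j$ is labeled. In this section $G$ and $j$ are fixed.

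To admit every topology, we replace the instantaneous additive synapse of Ref. [5] by a saturating one with a delay and a refractory period. The use of rebound and refractoriness to reduce a neural network to discrete dynamics follows Terman et al. [12]. Fix an integer $\Delta\ge25$, which is the tolerated error in synaptic timing, and set

$$
\tau=2N\Delta,\qquad D=T+2\tau,\qquad R=2(N+1)D .
$$

Each node has a timer $r_i\in\{1,\dots,3R\}$ and is *receptive* when $r_i\ge R$. It *fires* at the moment $n$ if it is receptive and $x_{i,n}\ge\theta$, and then $r_{i,n+1}=1$. Otherwise the timer increases by one, except that the value $3R$ is followed by $R$.

A firing of node $k$ produces an output pulse: $s_k=1$ when $\tau_k\le r_k<D_k$, and $s_k=0$ otherwise. The integers $\tau_k\in[\tau,\tau+\Delta]$ and $D_k\in[D,D+\Delta]$ are arbitrary. The inputs are

$$
u_i=H(r_i-R)\max_k G_{ik}s_k\quad(i\ne j),\qquad
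u_j=\begin{cases}1,&2R\le r_j<2R+D,\\0,&\text{otherwise.}\end{cases}\tag{4}
$$

Thus the labeled node ignores the others and acts as a pacemaker through delayed self-inhibition.

Let $S_\alpha$ be the set of nodes at directed distance $\alpha$ from $j$. In particular, $S_0=\{j\}$ and $S_1=\{i:G_{ij}=1\}$. The nonempty sets define the cyclic cluster state

$$
C(G,j):\quad S_0\to S_1\to\dots\to S_{M-1}\to S_0 .
$$

The next lemma shows that this state sets in whatever the initial activity.

**Lemma 2.** *Let the timers be arbitrary at $n=0$, and let every node be on an orbit that started in $B_0$. Then $j$ fires at moments $t_1<t_2<\cdots$ with $t_l\le(3l+1)R$. In every cycle $[t_l,t_{l+1})$ with $l\ge2$, the following hold.*

*(a) Each node of $S_\alpha$ fires exactly once, at a moment in $t_l+[\alpha D,\alpha D+2\alpha\Delta]$. Nodes that cannot be reached from $j$ stay at rest.*

*(b) A node of $S_\alpha$ has $x\ge\theta$ only within $t_l+[\alpha D,(\alpha+1)D)$, so bursts of different clusters do not overlap.*

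*(c) When $r_j=D+2\tau$, we have $s_i=G_{ij}$ for all $i\ne j$.*

*Proof.* We first treat the labeled node. Unless it fires earlier, its timer takes the value $R$ by the moment $2R$. By Lemma 1 the node is at rest when $r_j=2R$, and it fires by the time $r_j=2R+D+25$. Hence $t_1\le4R$. After each firing it is again at rest by the time it becomes receptive, so $2R+D<t_{l+1}-t_l\le3R$.

Next we show that the initial activity dies out. Suppose an unlabeled node fires at a moment $n\ge2D$. By Lemma 1(b) it was inhibited during the preceding $T$ steps. The pulse responsible came from a firing in $(n-2D,n)$, because $T+D+\Delta\le2D$. Trace such firings backwards until reaching a firing of $j$ or a firing before the moment $2D$.

Two firings of one node are at least $R>2ND$ steps apart. Any $N+1$ consecutive members of the chain would contain the same node twice within less than $2ND$ steps, so the chain has at most $N$ members. Every firing therefore lies in $[0,2ND)$ or in one of the intervals $[t_l,t_l+2ND)$.

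For $l\ge2$ it follows that nothing fires during the $R$ steps before $t_l$. All outputs are then off for at least $R-D-\Delta\ge T$ steps. Thus at $t_l$ every unlabeled node is receptive and at rest.

Now put $t_l=0$. We prove by induction on $\alpha\le N-1$ that the firings in $[0,\alpha D+\tau)$ are exactly those listed in (a) for $S_0,\dots,S_\alpha$. This holds for $\alpha=0$, since no output is on before $\tau$. Assume it for some $\alpha<N-1$. Nodes that have already fired cannot fire again before the moment $R$. Among the others, only the nodes of $S_{\alpha+1}$ receive links from $S_0\cup\dots\cup S_\alpha$, and these links all come from $S_\alpha$.

The pulses of $S_\alpha$ begin in $[\alpha D+\tau,\alpha D+2\tau]$ and end in

$$
[(\alpha+1)D,\ (\alpha+1)D+(2\alpha+1)\Delta].
$$

They all contain the interval $[\alpha D+2\tau,(\alpha+1)D)$, of length $T$. Each node of $S_{\alpha+1}$ therefore receives one uninterrupted pulse of length at least $T$.

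No other pulse reaches a node that has not fired until $\tau$ steps after the next firing. By Lemma 1, that firing comes after $(\alpha+1)D$. So there is no interference before $(\alpha+1)D+\tau$. By Lemma 1(c), each node of $S_{\alpha+1}$ fires within $25\le\Delta$ steps of its release, hence by the moment $(\alpha+1)D+2(\alpha+1)\Delta<(\alpha+1)D+\tau$. More distant nodes stay at rest. This completes the induction.

No node fires twice before $2ND<R$, and we have shown that nothing fires in $[2ND,t_{l+1})$. Unreachable nodes receive no pulses. This proves (a).

A node of $S_\alpha$ is uninhibited after firing, so it is at rest from the moment $\alpha D+2\alpha\Delta+T+1<(\alpha+1)D$. All outputs end before it becomes receptive again. Only $j$ leaves rest once more, through the self-inhibition that leads to its firing at $t_{l+1}$. This proves (b).

At the moment $D+2\tau$ all outputs of $S_1$ are on, and no later cluster has fired. This proves (c). ∎

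## IV. Transient dynamics of cluster states

As in Ref. [5], a slow variable $q$ accumulates activity and determines when the topology changes:

$$
q_{n+1}=\min(1,\ q_n+\mu X_n),\qquad X_n=H(x_{j,n}-\theta). \tag{5}
$$

With this choice $q$ belongs to the labeled node, and no global signal is needed. The proofs apply equally to the mean activity $X_n=N^{-1}\sum_iH(x_{i,n}-\theta)$. We fix an integer $K\ge1$ and take $0<\mu<1/[(3K+7)R]$.

The label carries one bit $f$, and each ordered pair of distinct nodes has a fixed type $p_{ik}\in\{0,1\}$. Rewiring takes place when $q=1$ and $r_j=D+2\tau$. At that moment $q$ is reset to zero and the label passes from $j$ to $k=j+1$, with node indices taken modulo $N$. If $k=1$, the bit $f$ is first replaced by $s_1$. Then the outgoing links of $k$ are updated modulo 2:

$$
\begin{aligned}
G_{ik}&\leftarrow G_{ik}+s_i+p_{ik}f\qquad(i\ne j,k),\\
G_{jk}&\leftarrow G_{jk}+s_k+p_{jk}f .
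\end{aligned}\tag{6}
$$

The rule is local: a link uses only its own state, its type, and variables held by its two end nodes.

A *stimulus* is a pair $(G,j)$, applied with $q=f=0$. We call the time between two rewirings an *epoch*. In addition to the noise (2), we allow *resets*, which move any set of nodes to arbitrary points of $B_0$ and give their timers arbitrary values. Finitely many resets may occur in each epoch, at any moments with $q\le1-(3K+7)R\mu$. For small $\mu$ this covers almost the whole range of $q$.

**Lemma 3.** *For all initial states in $B_0$, all initial timers, and all admissible noise, detuning and resets, every epoch is finite. Its last $K$ complete cycles display the cluster state $C(G,j)$, and its rewiring (6) is carried out with $s_i=G_{ij}$ for all $i\ne j$.*

*Proof.* Apply Lemma 2 from the last reset of the epoch, or from its beginning if there is none. Since $X_n\le1$, the variable $q$ needs at least $(3K+7)R\ge t_{K+2}$ further steps to reach 1. It does reach 1, because $X_n\ge1/N$ at every firing of $j$. The rewiring therefore occurs in a cycle with $l\ge K+2$, and Lemma 2 gives both claims. ∎

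Thus $(G,j,f)$ evolves by an exact rule that does not involve the noise. We now show that this rule is a linear feedback register [13] spread over the links, and that the types $p_{ik}$ control it completely.

Put $m=N(N-1)$. A *sweep* is a series of $N$ rewirings that takes the label from node $N$ back to node $N$. Its first step overwrites $f$ with $G_{1N}$. A sweep is therefore a linear map $A_p$ of the space $\mathbb F_2^m$ of topologies.

**Lemma 4.** *Every monic polynomial of degree $m$ over $\mathbb F_2$ is the characteristic polynomial of $A_p$ for exactly one choice of the types $p$.*

*Proof.* Give the link $k\to i$ the coordinates $(k,l)$, where $l\equiv i-k\pmod N$ and $1\le l\le N-1$. Since $N$ and $N-1$ are coprime, we can number the links by $\rho=1,\dots,m$ so that

$$
\rho\equiv k\pmod N,\qquad \rho\equiv1-l\pmod{N-1}.
$$

Write $v_\rho$ and $p_\rho$ for the state and type of link $\rho$. Then $v_m=G_{1N}$.

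By Lemma 3, the first line of (6) adds the link $(k-1,l+1)$ to the link $(k,l)$ for $l\le N-2$. The second line adds $(k-1,1)$ to $(k,N-1)$. In both cases link $\rho$ receives link $\rho-1$, where $v_0=v_m$. The links thus form a single closed chain.

A sweep updates the columns of $G$ in the order $1,\dots,N$. Marking the values after the sweep by primes, we get

$$
v'_\rho=v_\rho+p_\rho v_m+
\begin{cases}v_{\rho-1},&\rho\equiv1\pmod N,\\ v'_{\rho-1},&\text{otherwise.}\end{cases}
$$

This has the form $M_1v'=M_0v$ with $M_1$ lower triangular and with unit diagonal. Hence the characteristic polynomial is $\chi(z)=\det(zM_1+M_0)$.

The matrix $zM_1+M_0$ is a lower bidiagonal matrix plus an extra last column. The diagonal entries of the bidiagonal part are $z+1$. Its subdiagonal entry in row $\rho$ is $1$ if $\rho\equiv1\pmod N$, and $z$ otherwise. The extra column has entries $\tilde p_1=p_1+1$ and $\tilde p_\rho=p_\rho$ for $\rho>1$. Expansion in the last column gives

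$$
\chi(z)=(z+1)^m+\sum_{\rho=1}^m\tilde p_\rho\,(z+1)^{\rho-1}z^{e_\rho}, \tag{7}
$$

where $e_\rho$ counts the integers in $(\rho,m]$ that are not congruent to 1 modulo $N$.

The polynomial $(z+1)^{\rho-1}z^{e_\rho}$ has degree less than $m$ and vanishes at $z=1$ to order exactly $\rho-1$. These $m$ polynomials are therefore a basis of the polynomials of degree less than $m$. ∎

We can now state the main result.

**Theorem.** *Let $N\ge3$ and $m=N(N-1)$. Let $L$ divide $2^m-1$ but no number $2^{m'}-1$ with $0<m'<m$. The types $p$ can be chosen so that the network (1), (4)–(6) has the following properties.*

*(i) Structural stability. The sequence of cluster states depends only on the stimulus. It is the same for all initial states in $B_0$, all initial timers, and all admissible noise, detuning and resets.*

*(ii) Capacity. All $N2^m$ stimuli evoke different sequences, and any two differ within their first $N$ states. For a given initial label, every list of $N$ clusters $S_1$, each avoiding the labeled node of its epoch, is produced by exactly one topology.*

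*(iii) Length. If $G\ne0$, then after fewer than $N$ initial states the sequence is periodic with least period $NL$. These stimuli lead to exactly $(2^m-1)/L$ different cycles.*

*(iv) Selectivity. If $L=2^m-1$, the sequences evoked by any two different stimuli agree with a limiting frequency smaller than $2^{1-N}$.*

*Proof.* The multiplicative group of $\mathbb F_{2^m}$ is cyclic, so it has an element $\zeta$ of order $L$. The condition on $L$ says that $\zeta$ lies in no proper subfield. Its minimal polynomial therefore has degree $m$. By Lemma 4, choose $p$ so that this is the characteristic polynomial of $A_p$. Then $A_p$ is similar to multiplication by $\zeta$, and every nonzero topology has least period $L$ under $A_p$.

(i) This follows from Lemma 3 by induction over the epochs.

(ii) Different initial labels give different clusters $S_0$. Fix the label $j$. In epoch $t=0,\dots,N-1$, the cluster $S_1$ displays the current column $j+t$ of $G$. For $t\ge1$ this column has been updated exactly once. It equals the initial column plus a linear function of the columns displayed earlier, because $f$ is either zero or an entry of one of them. The map from $G$ to the first $N$ displayed columns is thus block triangular with identity diagonal blocks, and so it is a linear bijection.

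The same argument applies to any block of $N$ epochs that starts with the label at node $N$, since the old value of $f$ is then not used.

(iii) The label reaches node $N$ after fewer than $N$ rewirings, all with $f=0$. Each of them adds entries of one column to another column and is invertible, so the topology stays nonzero. From then on, successive sweeps apply $A_p$, and $NL$ is a period.

Every period is a multiple of $N$, because $S_0$ shows the label. A block of $N$ states starting at label $N$ determines the topology. Hence a period $NL'$ requires $A_p^{L'}G=G$, that is, $L\mid L'$. For the same reason, different orbits of $A_p$ give different cycles. There are $(2^m-1)/L$ nonzero orbits.

(iv) Stimuli with different labels differ in $S_0$ in every epoch. For stimuli $(G,j)$ and $(G',j)$, linearity shows that the sum of their displayed columns is the column displayed by $(G+G',j)$. Over one period, the topologies of this third sequence at label $N$ run through all nonzero elements of $\mathbb F_2^m$. By the bijection in (ii), its blocks run through all nonzero lists of $N$ columns. The frequency of the zero column is therefore

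$$
\frac{2^{m-N+1}-1}{2^m-1}<2^{1-N}.
$$

The two cluster states can agree only when this column is zero. ∎

The choice $L=2^m-1$ gives the period $N(2^m-1)$. In this case all nonempty topologies lead to different phases of one cycle. As in Ref. [5], we count sequences as different when they differ as responses starting from the stimulus.

If disjoint cycles are wanted, take $L=2^{m/2}+1$. The order of 2 modulo this number divides $m$ and exceeds $m/2$, so it equals $m$, as required. The network then has $2^{m/2}-1$ cycles, each of period $N(2^{m/2}+1)$.

The number of clusters in $C(G,j)$ varies with the topology, and some nodes may be silent. One can also insist on three clusters that contain all the nodes, as in the example of Ref. [5]. For $N\ge5$, let the label and the rule (6) act only on nodes $1,\dots,N-2$. Add fixed links from each of them to node $N-1$, and from node $N-1$ to all other nodes. Then $N-1\in S_1$, $N\in S_2$, and every node is within distance two of the label. Lemmas 2 and 3 apply unchanged, so the Theorem holds with $N-2$ in place of $N$ and with $G$ the matrix of links among the first $N-2$ nodes.

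As an example, consider five nodes. Take $p_\rho=1$ exactly for

$$
\rho\in\{2,6,7,10,11,12,14,16,17\}.
$$

Equation (7) gives $\chi=z^{20}+z^3+1$, a primitive polynomial, so $L=2^{20}-1$. In the three-cluster variant three nodes take part in the rewiring. It suffices to give type 1 to the single link $2\to1$, which has $\rho=5$. This gives the primitive polynomial $z^6+z^5+z^2+z+1$, so $L=63$. The table compares the results.

| Five-node network | Number of sequences | Period |
|---|---|---|
| Refs. [5, 6] | 150 | 6 |
| Present model, always three clusters | 192 | 189 |
| Present model, all topologies | 5 242 880 | 5 242 875 |

It remains to ask whether any network can do better. The capacity in (ii) equals the number of stimuli and so cannot be exceeded. To bound the period, we adapt the argument by which noisy analog systems are shown to be finite automata [14, 15].

Consider any system

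$$
Z_{n+1}=\Phi(Z_n,\omega_n)+\eta_n,\qquad \omega_{n+1}=\Psi(Z_n,\omega_n),
$$

where $Z\in\mathbb R^\kappa$, $\omega$ ranges over a finite set $\Omega$, and the noise is arbitrary with $\|\eta_n\|_\infty\le\delta$. At each step a fixed function of $(Z,\omega)$ returns either a symbol or nothing. The returned symbols form the output.

**Proposition.** *Suppose that the noise-free orbit stays in a cube of side $\ell$, and that the output is infinite and the same for every realization of the noise. Then the output is eventually periodic, and its transient length plus its period is at most*

$$
\Lambda=|\Omega|\,(\lfloor\ell/\delta\rfloor+1)^\kappa .
$$

*Proof.* Cut the cube into $(\lfloor\ell/\delta\rfloor+1)^\kappa$ cells of side at most $\delta$. Let $\sigma_0,\sigma_1,\dots$ be the output of the noise-free orbit. Among the first $\Lambda+1$ moments at which a symbol is returned, two have the same cell and the same $\omega$. Call them $n'<n''$, and let them return $\sigma_b$ and $\sigma_c$, with $b<c\le\Lambda$.

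The single kick $\eta_{n''-1}=Z_{n'}-Z_{n''}$ is admissible and sends the system back to its state at $n'$. The output must not change, so $\sigma_{c+t}=\sigma_{b+t}$ for all $t\ge0$. ∎

Apply this to networks with $O(1)$ bounded continuous variables and $N^{O(1)}$ discrete states per node, with $\ell/\delta$ independent of $N$. Our network belongs to this class when $\Delta$ and $1/\mu$ are polynomial in $N$. One can take $\delta=10^{-6}$ and return $C(G,j)$ at each rewiring.

For a static network of this class, with arbitrary fixed weights, $\Lambda\le2^{O(N\log N)}$. If the binary links evolve by any rule, local or not, then $\log_2\Lambda\le m+O(N\log N)$. Our period has logarithm greater than $m$, so it is optimal to within a factor $1+O(N^{-1}\log N)$ in the exponent. The moving label alone would already give the capacity in (ii), but no static network of this class can reproduce the periods in (iii) for large $N$.

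## V. Conclusion

We have proved that an evolving network of bursting neurons can use every one of its links to generate stable and selective sequences of cluster states. The activity displays one column of the adjacency matrix at a time, and a local rule feeds it back into the topology. The resulting capacity $N2^{N(N-1)}$ is exactly optimal. The period $N(2^{N(N-1)}-1)$ is optimal in the leading order of its logarithm and far exceeds what static networks of the same nodes allow.

The result has several limits. The synapses (4) have timers whose scales grow polynomially with $N$, and we have not optimized the constants. The theorem does not cover the instantaneous synapse of Ref. [5], and the link types are designed rather than learned. Resets shortly before a rewiring are excluded. Finally, as in Ref. [5], noise acts on the nodes, while the links and the control variables are exact. An error in a link is not repaired, which is unavoidable when every topology is a distinct stimulus. How much capacity must be given up to correct such errors locally remains open.

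## References

1. T. E. Gorochowski, M. di Bernardo, and C. S. Grierson, Complexity **17**(3), 18 (2012).
2. M. Rabinovich, R. Huerta, and G. Laurent, Science **321**, 48 (2008).
3. J. Wordsworth and P. Ashwin, Phys. Rev. E **78**, 066203 (2008).
4. S. von der Gracht and A. Lohse, *Design of hierarchical excitable networks*, arXiv:2603.06157.
5. O. V. Maslennikov and V. I. Nekorkin, *Evolving dynamical networks with transient cluster activity*, Commun. Nonlinear Sci. Numer. Simul. **23**, 10 (2015); arXiv:1407.7378.
6. O. V. Maslennikov, D. S. Shchapin, and V. I. Nekorkin, *Transient sequences in a hypernetwork generated by an adaptive network of spiking neurons*, arXiv:1703.05504.
7. S. P. Muscinelli, W. Gerstner, and J. Brea, Neural Comput. **29**, 458 (2017).
8. P. Methawisal, *Pulse graphs: prime-activated Boolean dynamics on directed graphs*, arXiv:2607.10453.
9. A. Kumar, A. Khina, F. Mallmann-Trenn, and E. Natale, *Beyond fixed points: superpolynomial capacity of asymmetric Hopfield networks*, arXiv:2605.24611.
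10. O. Michail, I. Chatzigiannakis, and P. G. Spirakis, Theor. Comput. Sci. **412**, 2434 (2011).
11. M. Courbage, V. I. Nekorkin, and L. V. Vdovin, Chaos **17**, 043109 (2007).
12. D. Terman, S. Ahn, X. Wang, and W. Just, Physica D **237**, 324 (2008).
13. S. W. Golomb, *Shift Register Sequences* (Holden-Day, San Francisco, 1967).
14. M. Casey, Neural Comput. **8**, 1135 (1996).
15. W. Maass and P. Orponen, Neural Comput. **10**, 1071 (1998).
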